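\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,left=2.2cm,right=2.2cm,top=2.0cm,bottom=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}

\title[Embedding the Morimoto--Nagano hypersurfaces]
{Embedding the Morimoto--Nagano hypersurfaces in $\mathbb C^3$: a proof by inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{32C09, 32V40}
\keywords{CR embeddings, homogeneous hypersurfaces, affine quadric}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Fang's theorem that all the Morimoto--Nagano hypersurfaces $M_t^3$, $t>1$, embed in $\mathbb C^3$ by explicit entire maps. The proof consists of writing down the inverse of Fang's map, which takes one principal logarithm. This gives injectivity and nondegeneracy at the same time, and it does so on a larger, unbounded subset of the affine quadric.
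\end{abstract}

\maketitle

\section{Introduction}

This note concerns the existence half of the classification of compact, simply connected, homogeneous real-analytic hypersurfaces in $\mathbb C^n$. Here \emph{homogeneous} means that some connected Lie group of CR automorphisms is transitive.

The candidates other than the sphere lie in the affine quadric
\[
Q^n:=\{z\in\mathbb C^{n+1}:z_1^2+\cdots+z_{n+1}^2=1\}.
\]
For $t>1$, write
\[
D_t^n:=\{z\in Q^n:\|z\|^2<t\},\qquad M_t^n:=\partial D_t^n=\{z\in Q^n:\|z\|^2=t\}.
\]
The following reduction was obtained in \cite{MN}.

\begin{theorem}[Morimoto--Nagano, 1963]
Up to CR equivalence, a compact, simply connected, homogeneous real-analytic hypersurface in $\mathbb C^n$ is either $S^{2n-1}$ or one of the $M_t^n$. The second alternative requires $n=3$ or $n=7$.
\end{theorem}

No $M_t^n$ is spherical \cite{Isaev2013}, and different values of $t$ give inequivalent CR manifolds \cite{BH,KZ}. Each of them therefore poses its own embedding problem. Isaev \cite{Isaev2013} excluded $n=7$ by showing that an embedding of $M_t^7$ would produce a totally real embedding of $S^7$ in $\mathbb C^7$, which does not exist \cite{Gromov,SZ}.

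For $n=3$, Isaev \cite{Isaev2013,Isaev2017} used the complexification of the totally real sphere of Ahern and Rudin \cite{AR} to embed $M_t^3$ when $t<\sqrt{(2+\sqrt2)/3}$. With another polynomial map he reached $t<\sqrt5/2$ \cite{Isaev2021}. Fang \cite{Fang} recently removed the restriction on $t$. Our purpose is to give a simpler proof of his result.

\begin{theorem}[Fang, 2026]\label{thm:main}
Let $t>1$. There is an explicit entire map $\mathbb C^4\to\mathbb C^3$ whose restriction $\Phi_t$ to some open neighborhood $V_t$ of $\overline{D_t^3}$ in $Q^3$ is a holomorphic embedding. In particular, $\Phi_t$ restricts to a real-analytic CR embedding of $M_t^3$ in $\mathbb C^3$.
\end{theorem}

As noted in \cite{Fang}, this theorem and the results quoted above finish the classification: the list consists of the spheres and the hypersurfaces $M_t^3$, $t>1$, without repetitions.

We close the introduction with the idea of the proof. The map we use is Fang's. He found it by combining an ansatz of Isaev \cite{Isaev2021}, the differential-equation method of Bell and Narasimhan \cite{BN}, and a family of automorphisms of $Q^3$, a strategy that he credits to X.~Huang. To show that it is an embedding, he determines all fibers of an auxiliary map and transports them by the automorphisms. He then separates the points of each fiber by a two-point estimate, and deduces nondegeneracy from local injectivity.

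What is new here is that a formula for the inverse replaces all of these steps. The map is easily undone once the value of a certain quadratic polynomial $s$ is known. The product of the three components gives $e^{2\pi is}$, and the size of the first two gives $\re s$ with an error smaller than $1/2$. The image point thus selects its own branch of the logarithm. The only theorem needed beyond this observation is the inverse function theorem.

\section{The inversion of the explicit map}

Following \cite{Isaev2021}, we work with $W=(w_1,w_2,w_3,w_4)$, where
\[
w_1=z_1+iz_2,\quad w_2=z_1-iz_2,\quad w_3=z_3+iz_4,\quad w_4=z_3-iz_4.
\]
Then $Q^3=\{w_1w_2+w_3w_4=1\}$ and $D_t^3=\{W\in Q^3:\|W\|^2<2t\}$. The function
\[
h(s):=\frac{e^{2\pi is}-1}{s(1-s)}
\]
is entire, with $h(0)=2\pi i$ and $h(1)=-2\pi i$. For $\lambda>0$, Fang's entire map $F_\lambda:\mathbb C^4\to\mathbb C^3$ is
\begin{equation}\label{eq:F}
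F_\lambda(W):=\bigl(e^{\lambda s}w_1,\ e^{\lambda s}w_3,\ e^{-2\lambda s}w_2w_4\,h(s)\bigr),\qquad s=w_3w_4.
\end{equation}
We prove Theorem~\ref{thm:main} in the following stronger form, in which $w_2$ and $w_4$ need not be bounded.

\begin{proposition}\label{prop:shell}
For each $\lambda>0$, the map $F_\lambda$ sends
\[
\Omega_\lambda:=\{W\in Q^3:e^{-\lambda}<|w_1|^2+|w_3|^2<e^{\lambda}\}
\]
biholomorphically onto an open subset of $\mathbb C^3$.
\end{proposition}

To obtain Theorem~\ref{thm:main}, take $\lambda=\log(2t)$, $V_t=\Omega_\lambda$ and $\Phi_t=F_\lambda|_{V_t}$. Indeed, on $\overline{D_t^3}$ the numbers $|w_1|^2+|w_3|^2$ and $|w_2|^2+|w_4|^2$ have sum at most $2t$ and product at least $|w_1w_2+w_3w_4|^2=1$. Both therefore lie strictly between $1/(2t)$ and $2t$, so $\overline{D_t^3}\subset V_t$.

\begin{proof}[Proof of Proposition~\ref{prop:shell}]
Let $W\in\Omega_\lambda$ and $u=F_\lambda(W)$. We compute $W$ from $u$. Put
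\[
\sigma:=\frac{1}{2\lambda}\log\bigl(|u_1|^2+|u_2|^2\bigr).
\]
Since $w_1w_2=1-s$ and $|u_1|^2+|u_2|^2=e^{2\lambda\re s}(|w_1|^2+|w_3|^2)$, we have
\[
1+u_1u_2u_3=e^{2\pi is}\qquad\text{and}\qquad |\re s-\sigma|<\tfrac12.
\]
So the imaginary part of $2\pi i(s-\sigma)$ lies in $(-\pi,\pi)$, and
\begin{equation}\label{eq:s}
s=\sigma+\frac{1}{2\pi i}\Log\bigl(e^{-2\pi i\sigma}(1+u_1u_2u_3)\bigr),
\end{equation}
where $\Log$ is the principal logarithm on $\mathbb C\setminus(-\infty,0]$. With $s$ known, \eqref{eq:F} gives
\begin{equation}\label{eq:W}
\begin{aligned}
w_1&=e^{-\lambda s}u_1,&\qquad
w_2&=e^{\lambda s}\,\frac{1-s}{u_1}=e^{\lambda s}\,\frac{u_2u_3}{s\,h(s)},\\[2pt]
w_3&=e^{-\lambda s}u_2,&\qquad
w_4&=e^{\lambda s}\,\frac{s}{u_2}=e^{\lambda s}\,\frac{u_1u_3}{(1-s)h(s)},
\end{aligned}
\end{equation}
each fraction being valid where its denominator is nonzero. In each row at least one fraction is valid, because $u_1=0$ forces $s=1$, while $u_2=0$ forces $s=0$, and $h(0)h(1)\neq0$.

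Thus $u$ determines $W$, and $F_\lambda$ is injective on $\Omega_\lambda$. Moreover, on a neighborhood in $\mathbb C^3$ of any image point, \eqref{eq:s} and \eqref{eq:W} define a smooth map to $\mathbb C^4$ that is a local left inverse of $F_\lambda|_{\Omega_\lambda}$. By the chain rule, the differential of $F_\lambda|_{\Omega_\lambda}$ is everywhere injective. As $\dim Q^3=3$, the holomorphic inverse function theorem finishes the proof.
\end{proof}

\end{document}
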